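\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp thresholds for large powers]{Sharp thresholds for polynomials whose large powers have nonnegative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a real Laurent polynomial $p$ with arbitrary Newton polytope, we determine up to a logarithmic factor the exponent beyond which all powers of $p$ have nonnegative coefficients. It lies between constant multiples of $K(p)$ and $K(p)\log(2K(p))$, where $K$ is an explicit semialgebraic function. No semialgebraic function avoids the logarithm. For smooth Newton polytopes, we show that the theorem of Tan and To holds for all exponents beyond $C\kappa^{3/2}$, or $C\kappa^{4/3}$ in one variable, where $\kappa$ is the condition number of $p$. These bounds are optimal in every dimension. As an application, we bound the threshold of an integer polynomial by a power of its height.
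\end{abstract}
\maketitle

\section{Introduction and main results}

A real polynomial with some negative coefficients may have large powers with none. This phenomenon has been studied in connection with Markov chains, Positivstellens\"atze and the distribution of zeros (see e.g.\ \cite{BE,DA94,DA03,Han,MS,TT18,TT19}).

De Angelis \cite{DA03} characterized the univariate polynomials whose large powers have \emph{fully positive} coefficients, meaning that every lattice point of the Newton polytope carries a positive coefficient. Tan and To extended this to standard simplices \cite{TT18} and then to all smooth Newton polytopes \cite[Theorem 1.1]{TT19}, using the Hermitian Positivstellensatz of Catlin-D'Angelo \cite{CD}. They asked about non-smooth polytopes and about nonnegative coefficients. Michelen and Sahasrabudhe \cite{MS} answered the second question in one variable. None of these theorems says how large the exponent must be. The effective results of Powers-Reznick \cite{PR}, To-Yeung \cite{TY} and Drouot-Zworski \cite{DZ} treat a different problem, in which a given polynomial is multiplied by powers of a fixed one.

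In this paper we estimate the exponent from both sides, for every polytope. Let $\Phi\subset\R^n$ be an $n$-dimensional lattice polytope, and let $p=\sum_a c_ax^a$ be a real Laurent polynomial with Newton polytope $\Phi$. (Full dimensionality can be arranged by a monomial change of variables.) We write $A$ for the support of $p$, $kA$ for its $k$-fold sumset, and $\|p\|:=\max|c_a|$. Let $k_0(p)\in\{1,2,\dots,\infty\}$ be the least number such that $p^k$ has nonnegative coefficients for all integers $k\ge k_0(p)$. If $k_0(p)<\infty$, an odd power shows that
\begin{description}
\item[(P0)] $|p(z)|\le p(|z_1|,\dots,|z_n|)$ for all $z\in(\C^*)^n$.
\end{description}
Assume (P0). By Cauchy's inequality, $|c_a|r^a\le p(r)$ for $r\in(0,\infty)^n$. For such $r$, for $\theta\in\T:=(\R/2\pi\Z)^n$ and for $\ell>0$, put
\[
\varphi(\theta):=\frac{p(re^{i\theta})}{p(r)},\qquad g:=1-|\varphi|^2,\qquad B_\ell:=\{\theta\in\T\mid g(\theta)\le1/\ell\}.
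\]
For $E\subset\Z^n$, let $\varphi_E$ be the sum of the terms of $\varphi$ with exponents in $E$. We call a real number $K\ge1$ \emph{admissible} if the following two conditions hold for every $r$.
\begin{description}
\item[(P1)] $|\varphi(\theta+\theta')-\varphi(\theta)\varphi(\theta')|^2\le2g(\theta)g(\theta')$ for all $\theta,\theta'\in B_K$.
\item[(P2)] Let $v\in A$, let $\Lambda$ be the group generated by a subset of $A-A$, and put $u_\beta:=K\max_{B_K}|\varphi_{v+\beta}|$ for $0\ne\beta\in\Z^n/\Lambda$. If all $u_\beta<1$, then each $\beta\ne0$ satisfies
\[
u_\beta\le2K\varphi_{v+\beta}(0)\qquad\text{or}\qquad u_\beta\le u_{\beta_1}\cdots u_{\beta_t},
\]
the latter for some nonzero $\beta_1,\dots,\beta_t$ with sum $\beta$ and $t\ge2$.
\end{description}
Let $K(p)$ be the infimum of the admissible numbers, with $K(p)=\infty$ if there are none or if (P0) fails. Our first main result is the following.

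\begin{theorem}\label{thm:general}
Let $\Phi$ be any $n$-dimensional lattice polytope.
\begin{enumerate}[(i)]
\item There is $C=C(\Phi)$ such that every $p$ with Newton polytope $\Phi$ satisfies
\[
C^{-1}K(p)\le k_0(p)\le C\,K(p)\log(2K(p)).
\]
Moreover, if $k\ge CK(p)\log(2K(p))$, then the coefficient of $x^m$ in $p^k$ is positive for every $m\in kA$.
\item $K(p)$ is a semialgebraic function of the coefficients, defined over $\mathbb Q$.
\item For $\Phi=[-3,3]$ there is a family $p_\delta$, affine in $\delta$, with $K(p_\delta)\asymp\delta^{-1}$ and $k_0(p_\delta)\asymp\delta^{-1}\log\delta^{-1}$ as $\delta\downarrow0$. In particular, no semialgebraic function is comparable to $k_0$.
\end{enumerate}
\end{theorem}

Thus the large powers of $p$ have nonnegative coefficients exactly when $K(p)<\infty$. They have fully positive coefficients exactly when, in addition, $kA=k\Phi\cap\Z^n$ for large $k$. This covers both questions in \cite{TT19}.

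Now suppose that $\Phi$ is \emph{smooth}, i.e., the primitive edge vectors at each vertex form a basis of $\Z^n$. In this case we find the exact worst-case order of the threshold. Let $\mathcal W\subset\R^{\Phi\cap\Z^n}$ be the closed convex cone of polynomials supported in $\Phi$ that satisfy (P0). Using the norm $\|\cdot\|$, define the condition number
\[
\kappa(p):=\|p\|\big/\operatorname{dist}(p,\R^{\Phi\cap\Z^n}\setminus\mathcal W)\in[1,\infty].
\]

\begin{theorem}\label{thm:smooth}
Let $\Phi$ be smooth. Put $\gamma=3/2$ if $n\ge2$, and $\gamma=4/3$ if $n=1$. There is $C=C(\Phi)$ such that the following are equivalent for $p$ with Newton polytope $\Phi$:
\begin{enumerate}[(a)]
\item $p$ lies in the interior of $\mathcal W$.
\item $p^k$ has fully positive coefficients for all large $k$.
\item $\kappa(p)<\infty$, and $p^k$ has fully positive coefficients for all $k\ge C\kappa(p)^\gamma$.
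\end{enumerate}
For every $n\ge1$ there are a smooth $\Phi$, a constant $c>0$, and polynomials $p$ with arbitrarily large finite $\kappa(p)$ such that $k_0(p)\ge c\,\kappa(p)^\gamma$.
\end{theorem}

By \cite[Theorem 1.1]{TT19}, statement (b) is equivalent to the conditions (Pos1)--(Pos3) of that paper. Theorem \ref{thm:smooth} is therefore a sharp quantitative form of that result. Our proofs do not use it.

We use the saddle point method, as do \cite{DA03,BE,MS} in one variable. The second alternative in (P2) is a weighted version of the positive covering property of \cite{MS}. The device of trading a negative term for a product of positive ones also comes from there. Condition (P1) relaxes a classical inequality for characteristic functions. The main new ingredient is a local limit argument that allows $p$ to degenerate as $k$ grows. It is Gaussian along one lattice and Poissonian on the quotient. Our constants come from compactness, and we do not estimate their dependence on $\Phi$.

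Theorem \ref{thm:general} has the following application.

\begin{corollary}\label{cor:height}
It is decidable whether $p\in\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ has $k_0(p)<\infty$. If it does, then $k_0(p)\le C\|p\|^C$, where $C$ depends only on the Newton polytope.
\end{corollary}

Section \ref{sec:prelim} contains preliminary estimates, and Section \ref{sec:crit} gives a criterion for a single coefficient to be positive. The two theorems are proved in Sections \ref{sec:general} and \ref{sec:smooth}, and the corollary in Section \ref{sec:app}.

\section{Exponential sums and the condition (P0)}\label{sec:prelim}

We prove the upper bounds by contradiction. Accordingly $p,r,k,\dots$ will usually be sequences, with the index suppressed. We fix a nonprincipal ultrafilter on the indices, and understand limits, inequalities and the symbols $O,o,\lesssim,\asymp$ along it. Implied constants may depend on the sequences.

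With this convention, sequences in compact sets converge, and a nonnegative sequence is either $O(1)$ or tends to $\infty$. An object chosen from a fixed finite set, such as $A$, may be regarded as constant. An estimate valid for every sequence of points in given sets holds uniformly on those sets, as one sees by choosing nearly worst points.

Haar measures have mass one. For a subgroup $\Lambda\subset\Z^n$, its annihilator in $\T$ is denoted by $\Lambda^\perp$. We put $\N=\{0,1,\dots\}$, and we use Dickson's lemma that every subset of $\N^d$ has finitely many minimal elements.

\begin{lemma}\label{lem:exp}
Let $E(w)=\sum_{j=1}^Nb_je^{\zeta_jw}$, with $N$ fixed and $\zeta_j=O(1)$. If $E=O(1)$ on a fixed nondegenerate segment, then $E$ converges locally uniformly on $\C$. If all $\zeta_j\to0$, the limit is a polynomial.
\end{lemma}

\begin{proof}
The function $E$ solves $\prod_j(d/dw-\zeta_j)E=0$. The fundamental solutions normalized at $0$ converge locally uniformly to those of the limiting equation, which are linearly independent on the segment. Hence the coordinates of $E$ in this basis are bounded, and both assertions follow.
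\end{proof}

For the rest of this section and in the next, $p\neq0$ satisfies (P0). Write $\varphi=\sum_a\pi_ae^{i\ip a\theta}$, so that $|\pi_a|\le1$ and $\sum\pi_a=1$. Put
\[
\mu:=\sum_a\pi_aa,\qquad H(\theta):=\sum_a\pi_a\ip{a-\mu}\theta^2,\qquad V_\ell:=\det(I+\ell H)^{-1/2}.
\]
The next lemma is a uniform counterpart of De Angelis' theorem on the positivity of $H$ \cite[Theorem 6.11]{DA94}.

\begin{lemma}\label{lem:taylor}
The form $H$ is positive semidefinite, and for $|\theta|\le1$,
\[
\varphi(\theta)e^{-i\ip\mu\theta}=1-\tfrac12H(\theta)+O(|\theta|H(\theta)).
\]
In particular, $g\asymp H$ near $0$. The neighborhood and the constants depend only on a finite set containing $A$.
\end{lemma}

\begin{proof}
For a unit vector $\xi$, let $G(w)=\sum_a\pi_ae^{w\ip{a-\mu}\xi}-1$. Then $G(0)=G'(0)=0$ and $G''(0)=H(\xi)$. By (P0), $\Re G(w)\le G(\Re w)$, whence $H(\xi)\ge0$. It suffices to show that $\max_{|w|\le1}|G|\le CG''(0)$.

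If this fails, normalize a sequence of counterexamples to have maximum $1$. Lemma \ref{lem:exp} gives a nonzero limit with leading term $bw^j$, where $b$ is real and $j\ge3$. This term inherits the inequality $b\Re(w^j)\le b(\Re w)^j$. But that inequality fails at $w=e^{2\pi i/j}$ if $b>0$, and at $w=e^{\pi i/j}$ if $b<0$.
\end{proof}

\begin{lemma}\label{lem:shift}
Fix a subgroup $\Lambda_0\subset\Z^n$. Suppose $\theta\to\omega\in\Lambda_0^\perp$ and $\varphi(\theta)\to1$. Let $t>0$ be a sequence such that the numbers $\varphi_\beta(\theta-\omega)/t$, for $\beta\in\Z^n/\Lambda_0$ with $e^{i\ip\beta\omega}\ne1$, have finite nonnegative limits, not all zero. Then $t\lesssim g(\theta)$.
\end{lemma}

\begin{proof}
Put $\eta=\theta-\omega$ and $\Delta=\varphi(\theta)-\varphi(\eta)=\sum_\beta\varphi_\beta(\eta)(e^{i\ip\beta\omega}-1)$. The limit of $\Delta/t$ has negative real part. Since $\varphi(\eta)\to1$, we have $\Delta\to0$, and so $t\to0$. Hence
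\[
|\varphi(\theta)|^2=|\varphi(\eta)|^2+2\Re\Delta+o(t)\le1-ct.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:saddle}
If $p$ has Newton polytope $\Phi$ and $m\in k\Phi$, then $r$ can be chosen so that $k\mu-m=O(1)$.
\end{lemma}

\begin{proof}
Fix an interior point $a^*$ of $\Phi$. Then $\mu^*=(m+a^*)/(k+1)$ is also interior. Since $p(r)\ge|c_a|r^a$ for all $a$, the function $\log p(r)-\ip{\mu^*}{\log r}$ attains its minimum. There $\mu=\mu^*$ and $k\mu-m=a^*-\mu^*$.
\end{proof}

\section{A positivity criterion for a single coefficient}\label{sec:crit}

Consider sequences $p,r,k,h$, where $k$ is an integer and $1\le h=o(k)$. Fix a subgroup $\Lambda_0\subset\Z^n$. A \emph{block} is a nonzero coset $\beta\in\Z^n/\Lambda_0$ that meets $A$. Suppose each block is given a sequence of weights $\lambda_\beta>0$. We impose three conditions.
\begin{description}
\item[(R1)] Every sequence $\theta\in B_h$ satisfies $\varphi(\theta)\to1$ and $\lim\theta\in\Lambda_0^\perp$.
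\item[(R2)] Every block satisfies $k|\varphi_\beta|\lesssim\lambda_\beta$ on $B_h$, and is good or negligible. Here $\beta$ is \emph{good} if $k\varphi_\beta(\theta-\lim\theta)=(1+o(1))\lambda_\beta$ for every sequence $\theta\in B_h$. It is \emph{negligible} if it has a fixed decomposition $\beta=\beta_1+\dots+\beta_t$ into good blocks such that
\[
\lambda_\beta=o\Big(\prod_{j\in J}\lambda_{\beta_j}\Big)\quad\text{whenever }\emptyset\ne J\subset\{1,\dots,t\}.
\]
\item[(R3)] For every sequence $s\ge k/h$ and every block $\beta$,
\begin{equation}\label{eq:R3}
\vol B_{k/s}\le e^{o(s)}V_k,\qquad k\max_{B_{k/s}}|\varphi_\beta|\le e^{o(s)}\lambda_\beta.
\end{equation}
The first inequality is required even if there are no blocks.
\end{description}
The purpose of this section is to prove the following proposition.

\begin{proposition}\label{prop:crit}
Assume (R1)--(R3). Let $m\in\Z^n$ satisfy $k\mu-m=O(1)$. Suppose $m+\Lambda_0$ is a possibly empty sum of blocks, as is the case when $m\in kA$. Then the coefficient of $x^m$ in $p^k$ is positive.
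\end{proposition}

\begin{remark}\label{rem:log}
Given (R2), the bounds \eqref{eq:R3} are automatic when $\log k=o(s)$. Indeed, $V_k\gtrsim k^{-n/2}$. Also $B_h$ contains a ball of radius $ck^{-1/2}$, so interpolation gives $\max_\T|\varphi_\beta|\le k^{O(1)}\max_{B_h}|\varphi_\beta|$. In particular, (R3) holds if $h\log k=o(k)$.
\end{remark}

\begin{lemma}\label{lem:vol}
Assume (R1) and (R2), and let $\ell\ge h$. Let $\Lambda(\ell)$ be generated by $\Lambda_0$ and the blocks with $\ell\lambda_\beta/k\to\infty$. Then every sequence $\theta\in B_h$ with $g(\theta)=O(1/\ell)$ has its limit in $\Lambda(\ell)^\perp$. Moreover, $\vol B_\ell\asymp V_\ell$.
\end{lemma}

\begin{proof}
Let $\omega=\lim\theta$. Consider the blocks with $e^{i\ip\beta\omega}\ne1$, if there are any, and let $t$ be the largest $\lambda_\beta/k$ among them. If such a block is negligible, one of its summands is also among them, so its weight is $o(kt)$. Lemma \ref{lem:shift} therefore gives $t=O(1/\ell)$. Hence $\omega\in\Lambda(\ell)^\perp$.

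By (R2), we have uniformly
\begin{equation}\label{eq:period}
\varphi(\theta+\omega)=\varphi(\theta)+O(1/\ell)\qquad(\theta\in B_h,\ \omega\in\Lambda(\ell)^\perp).
\end{equation}
Write $\theta\in B_\ell$ as $\omega+\eta$, where $\omega$ is a nearest point of $\Lambda(\ell)^\perp$. Then $\eta\to0$ and $g(\eta)=O(1/\ell)$, so $H(\eta)=O(1/\ell)$ by Lemma \ref{lem:taylor}. Taking $\theta=0$ in \eqref{eq:period} shows likewise that $H=O(1/\ell)$ on bounded subsets of the tangent space of $\Lambda(\ell)^\perp$. Thus $B_\ell$ is covered by $O(1)$ translates of an ellipsoid $\{|\eta|^2+\ell H(\eta)\le C\}$. By Lemma \ref{lem:taylor}, it also contains such an ellipsoid with a small constant in place of $C$.
\end{proof}

From now on we assume the hypotheses of Proposition \ref{prop:crit}. Since $V_{k/s}\le s^{n/2}V_k$ for $s\ge1$, Lemma \ref{lem:vol} and (R2) extend \eqref{eq:R3} to \emph{every} sequence $s\to\infty$.

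Put $\Lambda=\Lambda(k)$ and $T=\Lambda^\perp$. Call a block \emph{light} if it is not contained in $\Lambda$. Light blocks have $\lambda_\beta=O(1)$. If $\xi\in\R^n$ is orthogonal to $\Lambda$, then
\[
\ip m\xi=\sum_{\beta\text{ light}}k\varphi_\beta(0)\ip\beta\xi+O(1)=O(1).
\]
So the class of $m$ modulo $\Lambda$ may be regarded as constant. The same holds for the nonempty set
\[
\mathcal N:=\Big\{\nu\in\N^{\{\text{light blocks}\}}\ \Big|\ \sum\nu_\beta\beta\equiv m\bmod\Lambda\Big\}.
\]
Let $S$ be the largest value of $\lambda^\nu=\prod\lambda_\beta^{\nu_\beta}$ on the minimal elements of $\mathcal N$. Then $\lambda^\nu\le C^{|\nu|}S$ for all $\nu\in\mathcal N$.

A negligible light block has at least one light summand, so its weight tends to $0$. Replacing one copy of it by its light summands preserves membership in $\mathcal N$. Hence $\lambda^\nu=o(S)$ for each fixed $\nu\in\mathcal N$ that involves a negligible block.

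Let $\psi=\varphi_\Lambda$, and write $(k)_j=k(k-1)\cdots(k-j+1)$. Define the $T$-invariant functions $s(\theta):=k\min_{\omega\in T}g(\theta+\omega)$ and
\begin{align}
F(\theta)&:=\int_T\varphi(\theta+\omega)^ke^{-i\ip m{\theta+\omega}}\,d\omega\notag\\
&=e^{-i\ip m\theta}\sum_{\nu\in\mathcal N,\ |\nu|\le k}\frac{(k)_{|\nu|}}{\nu!}\,\psi(\theta)^{k-|\nu|}\prod_\beta\varphi_\beta(\theta)^{\nu_\beta}.\label{eq:F}
\end{align}

\begin{lemma}\label{lem:major}
If $s(\theta)=O(1)$, then $F(\theta)/S$ has a positive real limit.
\end{lemma}

\begin{proof}
By $T$-invariance we may assume $kg(\theta)=O(1)$, so that $\theta\in B_h$. By Lemma \ref{lem:vol} and \eqref{eq:period}, we may also assume $\theta\to0$. Lemma \ref{lem:taylor} gives $kH(\theta)=O(1)$ and
\[
\varphi(\theta)^ke^{-i\ip m\theta}=e^{-kH(\theta)/2}+o(1).
\]
Also $k\varphi_\beta(\theta)=\lambda_\beta+o(1)$ for light $\beta$. Therefore $\psi(\theta)^{k-j}e^{-i\ip m\theta}$ is bounded uniformly in $0\le j\le k$, and for fixed $j$ it tends to
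\[
c:=\lim\exp\Big(-\tfrac12kH(\theta)-\sum_{\beta\text{ light}}\lambda_\beta\Big)>0.
\]
Dominated convergence in \eqref{eq:F} yields $F(\theta)/S\to c\sum_{\nu\in\mathcal N}\lim(\lambda^\nu/S)/\nu!$, which is positive.
\end{proof}

\begin{lemma}\label{lem:minor}
If $s=s(\theta)\to\infty$, then $|F(\theta)|\le S\int_Te^{-kg(\theta+\omega)/3}\,d\omega$.
\end{lemma}

\begin{proof}
We may assume $kg(\theta)=s$. By \eqref{eq:R3}, $k|\varphi_\beta(\theta)|\le e^{o(s)}\lambda_\beta$. Call a light block \emph{small} if $k|\varphi_\beta(\theta)|\le1$. The other light blocks then have $\lambda_\beta\ge e^{-o(s)}$.

Write $\varphi=\chi+\sum_{\text{small}}\varphi_\beta$ and expand $\varphi^k$ by the multinomial theorem. A term survives the integration defining $F$ only if its multi-index is the restriction of an element of $\mathcal N$ to the small blocks. The multi-index then dominates the restriction $\nu'$ of a minimal element $\nu$. Each $|\varphi_\beta|$ is $T$-invariant. Hence, at $\theta+\omega$, the terms dominating $\nu'$ have total modulus at most
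\[
\prod_{\text{small}}\big(k|\varphi_\beta(\theta)|\big)^{\nu_\beta}\cdot\Big(|\chi(\theta+\omega)|+\sum_{\text{small}}|\varphi_\beta(\theta)|\Big)^{k-|\nu'|}.
\]
The first factor is at most $e^{o(s)}\lambda^\nu\le e^{o(s)}S$. The base of the second is at most $1-g(\theta+\omega)/2+O(1/k)$. Since $kg(\theta+\omega)\ge s$, summing over the finitely many minimal elements proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
The coefficient is a positive multiple of $\int_\T F$. There is a constant $R_0$ such that the bound of Lemma \ref{lem:minor} holds wherever $s(\theta)\ge R_0$, and $\vol B_{k/s}\le e^{s/6}V_k$ for all $s\ge R_0$. Otherwise we could select counterexamples with $s\to\infty$. For a fixed integer $R\ge R_0$, it follows that
\[
\int_{s(\theta)>R}|F|\le S\int_{kg>R}e^{-kg/3}\le SV_k\sum_{j\ge R}e^{(1-j)/6}.
\]
By Lemma \ref{lem:major}, $\Re F>0$ on $\{s(\theta)\le R\}$. By Lemmas \ref{lem:major} and \ref{lem:vol}, $\int_{B_k}\Re F\ge cSV_k$, with $c>0$ independent of $R$. Taking $R$ large gives $\int_\T F>0$.
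\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Multiplying $p$ by a monomial $x^a$ does not affect (P0)--(P2), so we may translate $A$ when convenient.

\begin{proof}[Proof of the lower bound in (i)]
Let $N=k_0(p)<\infty$. We show that $K=LN$ is admissible for a large constant $L$. In this proof the implied constants depend only on $\Phi$. For $k\ge N$, $\varphi^k$ is the characteristic function of a probability measure on $\Z^n$.

Let $\theta,\theta'\in B_K$ and $\zeta=\varphi(\theta+\theta')/(\varphi(\theta)\varphi(\theta'))$. The Cauchy-Schwarz inequality for covariances gives
\begin{align*}
|\varphi(\theta+\theta')^k-\varphi(\theta)^k\varphi(\theta')^k|^2&\le(1-|\varphi(\theta)|^{2k})(1-|\varphi(\theta')|^{2k})\\
&\le k^2g(\theta)g(\theta').
\end{align*}
For $N\le k\le2N$ this yields
\[
|\zeta^k-1|\le(1+O(1/L))\,k\sqrt{g(\theta)g(\theta')}=O(1/L).
\]
Hence $\zeta^j=1+O(1/L)$ for $0\le j\le N$, and so the principal logarithms satisfy $\log\zeta^N=N\log\zeta$. Therefore $|\zeta-1|\le(1+O(1/L))\sqrt{g(\theta)g(\theta')}$. This proves (P1).

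For (P2), assume that $v=0$ and all $u_\beta<1$. Then $|\varphi_\Lambda|^j=1+O(1/L)$ on $B_K$ for $0\le j\le N$, and $\varphi_\Lambda(0)>0$. Fix $\beta\ne0$, and let $M$ be the supremum of the products in the second alternative. The part $\Psi$ of $\varphi^N$ with exponents in $\beta$ satisfies $|\Psi|\le\Psi(0)$. By the multinomial theorem,
\[
\Psi=N\varphi_\Lambda^{N-1}\varphi_\beta+O\Big(M\sum_{t\ge2}\frac{(|A|/L)^t}{t!}\Big)\quad\text{on }B_K.
\]
Multiplying by $L$, we obtain
\[
(1-O(1/L))u_\beta\le\varphi_\Lambda(0)^{N-1}K\varphi_\beta(0)+O(M/L).
\]
If $M\le u_\beta$, this gives the first alternative. Otherwise the second holds.
\end{proof}

\begin{proof}[Proof of the upper bound in (i)]
If the assertion about $kA$ fails, there are sequences $p$, $k$, $m\in kA$ and admissible $K$ such that $k/(K\log2K)\to\infty$ and the coefficient of $x^m$ in $p^k$ is not positive. Then $k/(K\log k)\to\infty$, so we may choose $h$ with $K=o(h)$ and $h\log k=o(k)$. Choose $r$ by Lemma \ref{lem:saddle}. By Proposition \ref{prop:crit} and Remark \ref{rem:log}, it suffices to establish (R1) and (R2).

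\emph{Step 1: the lattice.} By (P1), the sequences $\theta$ with $g(\theta)=O(1/h)$ form a group. Their limits form a subgroup $T_0\subset\T$. We claim that $T_0$ is closed and that $g=O(1/h)$ uniformly on it.

Let $\theta\to\omega$ be such a sequence. Consider the locally constant function equal to $e^{i\ip b\omega}$ near $e^{i\ip b\omega}$, for each $b\in A-A$. Let $\sum_jQ_jw^j$ be its interpolation polynomial at the nodes $e^{i\ip b\theta}$. Its degree is bounded, and so are its coefficients, by Hermite's contour integral formula. Since $g$ has exponents in $A-A$,
\[
g(\omega)=\sum_jQ_j\,g(j\theta)=O(1/h).
\]
On the space of trigonometric polynomials with these exponents, the evaluations at points of $\overline{T_0}$ are bounded linear combinations of finitely many evaluations at points of $T_0$. The claim follows.

Write $T_0=\Lambda_0^\perp$. After a translation, $0\in A$ and $|\varphi_{\Lambda_0}(0)|\ge1/|A|$. Apply (P1) to $\omega,\omega'\in T_0$ and average over $\omega'$. This gives $\varphi_{\Lambda_0}(0)(1-\varphi(\omega))=O(1/h)$. Thus $\varphi=1+O(1/h)$ on $T_0$, which implies (R1). Taking Fourier coefficients on $T_0$, we also get $\varphi_\beta(0)=O(1/h)$ for each block.

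Consequently, any $\omega$ annihilating $(A-A)\cap\Lambda_0$ satisfies $\varphi(\omega)=1+O(1/h)$, and so lies in $T_0$. Hence $(A-A)\cap\Lambda_0$ generates $\Lambda_0$.

\emph{Step 2: the blocks.} For $\theta\in B_K$ and $\omega\in T_0$, (P1) gives $\varphi(\theta+\omega)=\varphi(\theta)+O((Kh)^{-1/2})$. Take Fourier coefficients in $\omega$. For $v=0$ and $\Lambda=\Lambda_0$, the numbers in (P2) then satisfy $u_\beta=O(\sqrt{K/h})=o(1)$. So (P2) applies. Note that $u_\beta>0$ exactly when $\beta$ is a block.

Put $\lambda_\beta=k\varphi_\beta(0)$ for blocks satisfying the first alternative, and $\lambda_\beta=ku_\beta/K$ for the others. In both cases $\lambda_\beta\asymp ku_\beta/K$, so $k|\varphi_\beta|\lesssim\lambda_\beta$ on $B_h$.

Let $\beta$ be of the first kind, let $\theta\in B_h$, and put $\eta=\theta-\lim\theta$. By Step 1 and Lemma \ref{lem:taylor}, $H(\eta)=O(1/h)$. Choose $R\to\infty$ with $R\eta\to0$ and $R^2K=o(h)$. Then $wR\eta\in B_K$ for $w\in[0,1]$, so $E(w)=\varphi_\beta(wR\eta)/\varphi_\beta(0)$ is bounded by $2$ there. Lemma \ref{lem:exp} gives $E(1/R)\to1$. Thus $\beta$ is good.

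In the second alternative each $u_{\beta_j}$ exceeds $u_\beta$. By downward induction on $u_\beta$, every remaining block is therefore a sum of $t\ge2$ blocks of the first kind with $u_\beta\le\prod_j u_{\beta_j}$. Discarding factors increases the product, so we may take the multiplicity vector to be minimal among those with sum $\beta$. By Dickson's lemma, the decomposition may then be regarded as fixed. For nonempty $J$,
\[
\lambda_\beta\Big/\prod_{j\in J}\lambda_{\beta_j}\lesssim(K/k)^{|J|-1}\prod_{j\notin J}u_{\beta_j}\to0.
\]
Hence $\beta$ is negligible, and (R2) holds.
\end{proof}

\begin{proof}[Proof of (ii)]
There are finitely many choices of $A$, $v$ and $\Lambda$. In (P2), only the cosets meeting $A-v$ matter. As all $u_\beta<1$, it suffices to consider the finitely many minimal multiplicity vectors among decompositions of $\beta$ with $t\ge2$. Hence (P0)--(P2) are first-order conditions over $\mathbb Q$ on $K$ and the coefficients. The Tarski-Seidenberg theorem \cite{BCR} gives (ii).
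\end{proof}

\begin{proof}[Proof of (iii)]
Let $X=(x+2+x^{-1})/4$, $U=X^2(X-1)$ and $p_\delta=5+U+\delta X$. Then
\[
64U=x^3+2x^2-x-4-x^{-1}+2x^{-2}+x^{-3}.
\]
We first check (P0) for $5+U$. For $x=e^{t+i\theta}$, put $b=(\cosh t-1)/2$, $y=(1-\cos\theta)/2$, $E=y(1-y)^2$ and $U_0=U(e^t)=b(b+1)^2$. From $|X|=b+1-y$ and $|X-1|=b+y$ we get
\[
|U|=U_0+E-yb^2-y^2b.
\]
So $|U|\le U_0$ if $b\ge1$, and $|U|^2-U_0^2\le9E$ in all cases. Moreover,
\begin{multline*}
32(U_0-\Re U)=(1-\cos3\theta)\cosh3t+2(1-\cos2\theta)\cosh2t\\-(1-\cos\theta)\cosh t.
\end{multline*}
This is at least $\cosh t$ times its value at $t=0$, which is $32E$. Hence $(5+U_0)^2-|5+U|^2\ge10E-9E\ge0$. It follows that $p_\delta$ satisfies (P0), with $g\ge\delta y/p_\delta(r)$.

For the upper bound, let $\delta\to0$, $k\delta/\log\delta^{-1}\to\infty$ and $m\in kA$. Choose $r$ by Lemma \ref{lem:saddle}, and $h$ with $h\delta\to\infty$ and $h\log k=o(k)$. If $r\asymp1$, then $B_h$ shrinks to $0$, and (R1), (R2) hold with $\Lambda_0=\Z$. If $r\to0$, multiply $p_\delta$ by $x^3$ and take $\Lambda_0=0$ and $\lambda_j=k|\pi_j|\lesssim kr^j$. Then $\varphi\to1$ uniformly, the block $1$ is good with $\lambda_1\asymp kr$, and the other blocks are negligible. The case $r\to\infty$ is symmetric. Proposition \ref{prop:crit} now gives $k_0(p_\delta)\lesssim\delta^{-1}\log\delta^{-1}$.

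For the lower bound, note that $p_\delta(e^{i\theta})=5-E+\delta(1-y)>0$. The coefficient of $x$ in $p_\delta^k$ is $\int_\T p_\delta(e^{i\theta})^k\cos\theta$. We have $E\ge c\theta^2$ for $|\theta|\le\pi/2$, and $E=O(1/k)$ for $|\theta-\pi|\le k^{-1/4}$. So the coefficient is at most
\[
5^k\big(Ce^{k\delta/5}k^{-1/2}-ck^{-1/4}\big).
\]
This is negative for $k=\lfloor\delta^{-1}\log\delta^{-1}\rfloor$ and small $\delta$.

Finally, a positive semialgebraic function of $\delta$ is asymptotic to some $c\delta^{-\alpha}$, so it is not comparable to $k_0(p_\delta)$. For the function $K(p_\delta)$, part (i) forces $\alpha=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

Let $q=\sum_{a\in\Phi\cap\Z^n}x^a$. Put $d=2$ if $n\ge2$ and $d=3$ if $n=1$, so that $\gamma=(d+1)/d$. We work near a vertex, under the assumptions
\begin{equation}\label{eq:setup}
\begin{gathered}
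0,e_1,\dots,e_n\in\Phi\subset[0,\infty)^n,\qquad r\in(0,1]^n,\\
\|p\|=O(1),\qquad 0<\eps\le1,\qquad p-\eps^dq\in\mathcal W.
\end{gathered}
\end{equation}
Here the $e_j$ are the standard basis vectors. Condition (P0) extends to $\C^n$ by continuity, and $\eps^d\le p(r)\lesssim1$. Let $D(\theta)=p(r)-|p(re^{i\theta})|$, and let $\alpha$ be an argument of $p(re^{i\theta})$. Applying (P0) to $p-\eps^dq$, we obtain
\begin{equation}\label{eq:gap}
\eps^d\sum_{a\in\Phi\cap\Z^n}r^a\big(1-\cos(\ip a\theta-\alpha)\big)\le D(\theta)\le p(r)g(\theta)\le2D(\theta).
\end{equation}

Suppose $n\ge2$, and split the variables into two groups $(x,y)$, either of which may be empty. Write $r=(\rho,\sigma)$ and $p=\sum_bp_b(x)y^b$. Let $p_0$, $p_j$ and $p_{jl}$ be the coefficients of $1$, $y_j$ and $y_jy_l$. For bounded positive $x$ we have
\begin{equation}\label{eq:real}
p_0(x)\ge\eps^2,\qquad p_j(x)\ge\eps^2,\qquad p_{jl}(x)\ge-C\sqrt{p_j(x)}.
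\end{equation}
The first inequality is clear. Replacing $y_j$ by $-y_j$ in (P0) shows that each member of $\mathcal W$ has nonnegative $y_j$-derivative on the facet $y_j=0$ of the orthant. This gives the second inequality, and also $p_j+tp_{jl}+O(t^2)\ge0$ for $l\ne j$ and bounded $t>0$. Taking $y_j=it$ in (P0), with the other $y_l$ zero, gives $p_j+2tp_{jj}+O(t^2)\ge0$. The choice $t=\sqrt{p_j}$ proves the third inequality.

\begin{lemma}\label{lem:stable}
Let $n\ge2$, $0<\tau\le1$, $\eta\to0$ and $x=\rho e^{i\eta}$. Suppose that $\sum_j\rho_j\eta_j^2=o(\tau)$ and $p_0(\rho)-|p_0(x)|=o(\tau^3)$. Then, with $a^+=\max(a,0)$,
\begin{equation}\label{eq:stable}
\begin{aligned}
p_j(x)&=p_j(\rho)+o\big(p_j(\rho)+\tau^2\big),\\
p_{jl}(x)&=(1+o(1))\,p_{jl}(\rho)^++O\big(\sqrt{p_j(\rho)}+\tau\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Put $P_b(w)=p_b(\rho e^{w\eta})$ and $M=\tau^2+\max_{|w|\le1}|P_j|=O(1)$. By Lemma \ref{lem:exp} and \eqref{eq:real}, $P_j/M$ tends to a real polynomial $\Pi$ that is nonnegative on $\R$.

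Since all $\rho_j\le1$, we have $\rho^a\ip a\eta^2\lesssim\sum_j\rho_j\eta_j^2$ for every exponent $a$. Hence $P_{jl}''=o(\sqrt M)$ locally uniformly. Let $N=|P_{jl}(0)|+|P_{jl}'(0)|$. If $N/\sqrt M\to\infty$, then $P_{jl}/N$ tends to an affine function. By \eqref{eq:real} this function is nonnegative on $\R$, so it is the constant $1$. Thus, locally uniformly,
\begin{equation}\label{eq:dich}
P_{jl}=O(\sqrt M)\qquad\text{or}\qquad P_{jl}=(1+o(1))P_{jl}(0)\text{ with }P_{jl}(0)>0.
\end{equation}
It remains to prove that $\Pi$ is constant. For then $M\asymp\tau^2+P_j(0)$, and \eqref{eq:stable} follows by taking $w=i$.

Fix $s\in\R$ and $0<t\le1$. Lemma \ref{lem:taylor}, applied to $p_0$, gives $P_0(0)-|P_0(is)|=o(M^{3/2})$ and $u:=|P_0(is)|/P_0(is)\to1$. Apply $\Re(up(z))\le p(|z_1|,\dots,|z_n|)$ at the point with $x=\rho e^{is\eta}$, $|y_j|=t\sqrt M$ and all other $y_l=0$. We get
\begin{multline*}
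\Re(uP_j(is)y_j)\le P_j(0)|y_j|+\big[P_{jj}(0)|y_j|^2-\Re(uP_{jj}(is)y_j^2)\big]\\+(Ct^3+o(1))M^{3/2}.
\end{multline*}
Take $y_j=\pm t\sqrt M\,v$ with $|v|=1$ and $v\to1$. In the first case of \eqref{eq:dich} for $l=j$, the bracket is $O(t^2M^{3/2})$. In the second case, choose $v$ so that $uP_{jj}(is)v^2>0$. As $P_{jj}'(0)$ is real, the bracket is then at most
\[
(P_{jj}(0)-\Re P_{jj}(is))\,t^2M=o(M^{3/2}).
\]
Divide by $tM^{3/2}$, pass to the limit, and let $t\downarrow0$. This gives $|\Re\Pi(is)|\le\Pi(0)$ for all real $s$. So the even part of $\Pi$ is constant. Since $\Pi\ge0$ on $\R$, its odd part vanishes.
\end{proof}

\begin{proposition}\label{prop:R12}
Assume \eqref{eq:setup}, $h=o(k)$ and $p(r)/h=o(\eps^{d+1})$. Let $x$ consist of the variables whose arguments tend to $0$ uniformly on $B_h$, and let $y$ consist of the rest. Let $\Lambda_0$ be the coordinate lattice of $x$. Then $\sigma_j=o(\eps)$, and (R1), (R2) hold with $\lambda_b=k\sigma^bw_b/p(r)$. Here $w_b=|c_b|$ if $n=1$, while for $n\ge2$,
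\begin{gather*}
w_{e_j}=p_j(\rho),\qquad w_{e_j+e_l}=|p_{jl}(\rho)|+\min(p_j(\rho),p_l(\rho))^{1/2},\\
w_b=1\quad\text{for }|b|\ge3.
\end{gather*}
For $n\ge2$, moreover, \eqref{eq:stable} holds on $B_h$ with $\tau=\eps$.
\end{proposition}

\begin{proof}
We have $h\to\infty$, and $D=o(\eps^{d+1})$ on $B_h$. Take all angles in $[-\pi,\pi]$. The terms $a=0$ and $a=e_j$ in \eqref{eq:gap} give $\alpha^2=o(\eps)$ and $r_j\theta_j^2=o(\eps)$. This proves (R1) and $\sigma_j=o(\eps)$.

\emph{Step 1: the estimates \eqref{eq:stable}.} Let $n\ge2$, and let $D_0$ be the maximum of $p_0(\rho)-|p_0(x)|$ over $(x,y)=re^{i\theta}$ with $\theta\in B_h$. By Lemma \ref{lem:stable}, it suffices to show that $D_0=o(\eps^3)$.

Suppose instead that $D_0\gtrsim\eps^3$. Since $D_0\to0$ and $\sigma_j=o(D_0^{1/3})$, there is $\tau\le1$ with $D_0=o(\tau^3)$ and $\sigma_j\tau^2=o(D_0)$ for all $j$. Then \eqref{eq:stable} holds on $B_h$ with this $\tau$. At a point where $D_0$ is attained, expand for $0\le t\le2$:
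\[
\Delta(t):=p(\rho,t\sigma)-\Re\big(e^{-i\alpha}p(x,ty)\big)=d_0+d_1t+d_2t^2+o(\eps^3).
\]
Here $d_0\ge D_0$, $\Delta(1)=o(\eps^3)$ and $\Delta(2)\ge0$. From $\Delta(2)-4\Delta(1)=-3d_0-2d_1+o(\eps^3)$ we get $|d_1|\gtrsim D_0$. On the other hand, \eqref{eq:stable} gives $|d_1|\lesssim\sum_j\sigma_jp_j(\rho)+o(D_0)$. So $\sigma_jp_j(\rho)\gtrsim D_0$ for some $j$.

By the definition of $y$, some sequence $\theta\in B_h$ has a limit $\omega$ with nonzero $y_j$-coordinate. Consider the blocks $b$ with $e^{i\ip b\omega}\ne1$. Let $t$ be the largest $\sigma^bp_b(\rho)^+$ among those with $|b|\le2$, so that $t\gtrsim D_0$. For each of these blocks, at the new point $\theta$,
\[
\sigma^bp_b(x)=\sigma^bp_b(\rho)^++o(t).
\]
For $|b|=1$ this follows from \eqref{eq:stable}. For $|b|\ge3$ it follows from $\sigma^b=o(\eps^3)$. For $b=e_l+e_{l'}$, we may assume that the $y_l$-coordinate of $\omega$ is nonzero. It then follows from \eqref{eq:stable} and
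\[
\sigma_l\sigma_{l'}\big(\sqrt{p_l(\rho)}+\tau\big)\le(\sigma_{l'}/\eps)\,\sigma_lp_l(\rho)+o(D_0)=o(t).
\]
Lemma \ref{lem:shift} now gives $t\lesssim p(r)/h=o(\eps^3)$, a contradiction.

\emph{Step 2: the blocks.} The bounds $k|\varphi_b|\lesssim\lambda_b$ now hold for every $n$, and the blocks $e_j$ are good with $w_{e_j}\ge\eps^d$. We claim that each other block is good or satisfies
\begin{equation}\label{eq:negl}
w_b\lesssim\eps^{1-|b|}w_{e_j}\quad\text{whenever }b_j>0.
\end{equation}
For $|b|>d$, \eqref{eq:negl} is clear. Let $n\ge2$ and $b=e_j+e_l$ with $p_j(\rho)\le p_l(\rho)$. If $p_{jl}(\rho)/\sqrt{p_j(\rho)}\to+\infty$, then $b$ is good by \eqref{eq:stable}. Otherwise \eqref{eq:real} gives $w_b\lesssim\sqrt{p_j(\rho)}\le p_j(\rho)/\eps$.

For $n=1$, the blocks with $c_b>0$ are good. Applying (P0) at $\eps e^{2\pi i/3}$ and at $-\eps$ gives
\[
c_1+c_2\eps+O(\eps^3)\ge0,\qquad c_1+c_3\eps^2+O(\eps^4)\ge0.
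\]
These yield \eqref{eq:negl} for $b=2,3$ when $c_b<0$. The claim is proved.

Finally, suppose $|b|\ge2$ and \eqref{eq:negl} holds. Write $b$ as a sum of unit vectors $e_{l_1},\dots,e_{l_{|b|}}$, and put $L=k\eps^{d+1}/p(r)\to\infty$. For nonempty $J$,
\[
\lambda_b\Big/\prod_{j\in J}\lambda_{e_{l_j}}\lesssim L^{1-|J|}\prod_{j\notin J}(\sigma_{l_j}/\eps)\to0.
\]
So $b$ is negligible.
\end{proof}

The next proposition removes the logarithm. We control the larger sets $B_{k/s}$ by applying Proposition \ref{prop:R12} to a polynomial lying deeper in $\mathcal W$.

\begin{proposition}\label{prop:R3}
Assume \eqref{eq:setup} and $L:=k\eps^{d+1}/p(r)\to\infty$. Then Proposition \ref{prop:R12} applies with $h=k/\sqrt L$, and (R3) holds as well.
\end{proposition}

\begin{proof}
The first assertion is immediate. Let $s\ge\sqrt L$ and put $\tilde\eps=s^2\eps$. If $\tilde\eps>1$, then $k\lesssim L\eps^{-d-1}\le s^{O(1)}$, and Remark \ref{rem:log} applies.

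Otherwise $\tilde p=p+\tilde\eps^dq$ satisfies \eqref{eq:setup} with $\tilde\eps$ and the same $r$. We mark its data with a tilde. On $B_{k/s}$ we have $D\le s\eps^{d+1}$, so \eqref{eq:gap} gives
\[
\tilde D\le2(\tilde\eps/\eps)^dD\le2\tilde\eps^{d+1}/s.
\]
Define $\tilde h$ by $\tilde p(r)/\tilde h=4\tilde\eps^{d+1}/s$. Then $B_h\subset B_{k/s}\subset\tilde B_{\tilde h}$. Proposition \ref{prop:R12} applies to $\tilde p$, $\tilde h$ and any $\tilde k$ with $\tilde h=o(\tilde k)$. Since $\tilde c_a\ge c_a$,
\[
\tilde p(r)\tilde H(\xi)\ge\sum_ac_ar^a\ip{a-\tilde\mu}\xi^2\ge p(r)H(\xi).
\]
Hence $\tilde h\tilde H\ge s^{-O(1)}kH$. Lemma \ref{lem:vol} for $\tilde p$ gives $\vol B_{k/s}\le s^{O(1)}V_k$.

The second bound in \eqref{eq:R3} is trivial if $n=1$ or $|b|\ge3$. For the remaining blocks, write $x=(x',x'')$, where $x'$ is the first group of variables in the splitting for $\tilde p$. The moduli $\rho''_l$ of $x''$ are $o(\tilde\eps)$. Expanding in $x''$, we have
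\[
\tilde p_j(x)=f(x')+\sum_lx''_lf_l(x')+o(\tilde\eps^2),
\]
where $f(\rho')\ge\tilde\eps^2$. By \eqref{eq:stable} for $\tilde p$, on $\tilde B_{\tilde h}$ (in particular at $\theta=0$),
\[
f(x')=(1+o(1))f(\rho'),\qquad f_l(x')=(1+o(1))f_l(\rho')^++O(\sqrt{f(\rho')}).
\]
As $\rho''_l=o(\sqrt{f(\rho')})$, it follows that
\[
|\tilde p_j(x)|\lesssim f(\rho')+\sum_l\rho''_lf_l(\rho')^+\asymp\tilde p_j(\rho).
\]
Similarly, $\tilde p_{jl}(x)=\tilde p_{jl}(x',0)+o(\tilde\eps)$, so \eqref{eq:stable} gives
\[
|\tilde p_{jl}(x)|\lesssim|\tilde p_{jl}(\rho)|+\sqrt{\tilde p_j(\rho)}.
\]
The same holds with $j$ and $l$ interchanged. Finally, $\tilde p_b-p_b=O(\tilde\eps^2)$ and $\tilde\eps\le\min(1,s^2\sqrt{p_j(\rho)})$. We conclude that $|p_b(x)|\lesssim s^4w_b$ on $B_{k/s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Clearly (c) implies (b). If (b) holds, some odd power of $p$ is fully positive. The same is then true of all nearby polynomials, which therefore satisfy (P0). So (b) implies (a).

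Suppose that (a) does not imply (c) for any $C$. Then there are sequences $p$, $k$ and $m\in k\Phi\cap\Z^n$ such that $\|p\|=1$, $k/\kappa(p)^\gamma\to\infty$, and the coefficient of $x^m$ in $p^k$ is not positive. Put $\eps^d=1/(2\kappa(p))$. Then $p-\eps^dq\in\mathcal W$ and $k\eps^{d+1}\to\infty$.

Choose $r$ by Lemma \ref{lem:saddle}. Translate a vertex maximizing $r^a$ to the origin, and take its primitive edge vectors as a basis of $\Z^n$. Then \eqref{eq:setup} holds, and Propositions \ref{prop:R12} and \ref{prop:R3} give (R1)--(R3). Since $m\in\N^n$, its class is a sum of blocks $e_j$. This contradicts Proposition \ref{prop:crit}.

It remains to prove optimality. Put $\ell_a=1-\cos(\ip a\theta-\alpha)$. Condition (P0) says that $\sum c_ar^a\ell_a\ge0$ for all $r,\theta,\alpha$. By the triangle inequality on the unit circle,
\begin{equation}\label{eq:three}
\ell_{a+a'-a''}\le3(\ell_a+\ell_{a'}+\ell_{a''}).
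\end{equation}
For $n\ge2$, let $\Phi$ be three times the standard simplex, and let
\[
f=3\big(1+\eps^2(x_1+x_2)+x_1^2+x_2^2+x_1^3+x_1^2x_2+x_1x_2^2+x_2^3\big)-\eps x_1x_2.
\]
To see that $f\in\mathcal W$, assume by symmetry that $r_2\le r_1$. Apply \eqref{eq:three} with
\[
(1,1)=\begin{cases}(1,0)+(0,1)-(0,0)&\text{if }r_1\le\eps,\\(2,1)+(2,0)-(3,0)&\text{if }r_1\ge\eps.\end{cases}
\]
In each case, the three corresponding terms of $f(r)$ are each at least $3\eps r_1r_2$. So $f\in\mathcal W$. As $\mathcal W$ contains all polynomials with nonnegative coefficients supported in $\Phi$, the polynomial $p=f+\eps^2q$ has $\kappa(p)=O(\eps^{-2})$. The coefficient of $x_1x_2$ in $p^k$ is
\[
kc_0^{k-2}\big(c_0(\eps^2-\eps)+16(k-1)\eps^4\big),\qquad c_0=3+\eps^2.
\]
For small $\eps$ this is negative when $k\le c\eps^{-3}$.

For $n=1$, let $\Phi=[0,4]$ and $f=6(1+\eps^3x+x^3+x^4)-\eps^2x^2$. Apply \eqref{eq:three} with $2=1+1-0$ for $r\le\eps$, and with $2=3+3-4$ for $r\ge\eps$. This gives $f\in\mathcal W$, so $p=f+\eps^3q$ has $\kappa(p)=O(\eps^{-3})$. The coefficient of $x^2$ in $p^k$ is
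\[
kc_0^{k-2}\big(c_0(\eps^3-\eps^2)+\tfrac{49}2(k-1)\eps^6\big),\qquad c_0=6+\eps^3.
\]
For small $\eps$ this is negative when $k\le c\eps^{-4}$.

In both cases $k_0(p)\gtrsim\eps^{-d-1}\gtrsim\kappa(p)^\gamma$, and (c) shows that $\kappa(p)\to\infty$ as $\eps\downarrow0$.
\end{proof}

\section{Application to polynomials with integer coefficients}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:height}]
Monomials are trivial, so we may assume that the Newton polytope is full-dimensional. The minimal multiplicity vectors in the proof of Theorem \ref{thm:general}(ii) form finite sets definable in Presburger arithmetic, and hence can be computed. So the statement $K(p)<\infty$ is an explicit first-order sentence over the reals, and Tarski's algorithm decides it. By Theorem \ref{thm:general}(i), it is equivalent to $k_0(p)<\infty$.

For fixed $\Phi$, the graph of $K$ over $\{K<\infty\}$ is described by sign conditions on finitely many integer polynomials $Q_j(p,K)$. Its fiber over $p$ is a single point. Hence $K(p)$ is a root of some $Q_j(p,\cdot)$ that is not identically zero. If $p$ has integer coefficients, Cauchy's bound for roots gives $K(p)\le C\|p\|^C$. Theorem \ref{thm:general}(i) then gives the asserted bound, with a larger $C$.
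\end{proof}

\end{document}
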